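\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}

\title[Period two or chaos in congestion games]{Period two or chaos in congestion games with memory loss: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a congestion game with two resources and Nash split $b$, played by a population that learns by Experience-Weighted Attraction with intensity of choice $a$ and memory loss $\sigma$. Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras proved a dichotomy for large $a$. If $\frac{1-\sigma}{2-\sigma}<b<\frac1{2-\sigma}$, then one orbit of period 2 attracts all but countably many trajectories. If $b$ lies outside the closure of this interval, then the system is chaotic.

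We give a short proof of this result. The periodic case, previously treated with the Schwarzian derivative, follows from the mean value theorem and the contraction principle, with an explicit threshold for $a$. In the chaotic case, an orbit of period 3 is found by following a single initial state for three steps.
\end{abstract}

\section{Introduction}\label{s:intro}

Congestion games \cite{Ros} model agents who share resources that become more expensive with use. They have a potential, and cautious learning rules usually lead to equilibrium. Agents who react strongly to costs can overshoot, and the result may be chaos even with two resources \cite{PPP,CFMP20}. What changes if the agents also forget?

Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras \cite{BCFMP22,BCFMP24} answered this question for a two-parameter form of Experience-Weighted Attraction (EWA). When the intensity of choice $a$ is large, the outcome depends on the position of the Nash split $b$ relative to the interval
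\[
I_\sigma=\left(\frac{1-\sigma}{2-\sigma},\frac1{2-\sigma}\right),
\]
which widens with the memory loss $\sigma$. For $b\in I_\sigma$, all but countably many trajectories approach one orbit of period 2. For $b$ outside $\big[\frac{1-\sigma}{2-\sigma},\frac1{2-\sigma}\big]$, the system is Li-Yorke chaotic and its entropy is at least $\log\frac{1+\sqrt5}2$. These are Theorems 4.13 and 4.21 of \cite{BCFMP22}.\footnote{Statement numbers and descriptions of proofs refer to the arXiv version \cite{BCFMP22}.}

The periodic case is the harder one, since it concerns every trajectory. In \cite{BCFMP22}, five lemmas locate an attracting cycle near the cycle of a limiting piecewise linear map. The map is also shown to have negative Schwarzian derivative, so that Singer's theorem \cite{Sin} excludes other attracting or neutral cycles. The remaining trajectories are then followed lap by lap.

\medskip
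{\bf Our results.} We prove both halves of the dichotomy in full by a shorter route. In logit coordinates, we cut the line at the two points where the slope of the map is $-1$, instead of at its critical points. Between the cuts the map expands distances, so only the fixed point can stay there. On either side it contracts, and one inequality shows that the two sides of an absorbing interval are mapped into each other. This gives the cycle, its stability and its basin at once (Theorem~\ref{t:two}). The argument needs no approximate location of the cycle, no derivative beyond the first, and no theorem of one-dimensional dynamics.

For the chaotic half, we follow one initial state, independent of $a$, for three steps (Theorem~\ref{t:chaos}). No analysis of critical points is needed. As in \cite{BCFMP22}, chaos and the entropy bound then follow from the classical theorems on period 3.

The Schwarzian derivative is also used in \cite[Theorem 4.7]{BCFMP22}, which says that a locally attracting equilibrium is globally attracting. We give a direct proof of that result as well (Theorem~\ref{t:global}). The proof of the dichotomy does not depend on it.

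\section{Related literature}\label{s:related}

{\bf Learning with memory loss.} EWA is due to Camerer and Ho \cite{CH}, and the deterministic form used here to Galla and Farmer \cite{GF}. The closest work is \cite{BCFMP22,BCFMP24}. From it we take the model, the statements, the conjugate map $F$ and its symmetry. Two ideas also come from there: finding the cycle in a pair of exchanged intervals, and proving chaos through period 3. Our contribution is the choice of intervals, which makes the local argument global.

{\bf Chaos without memory loss.} For $\sigma=0$ the rule is Multiplicative Weights Update. Chotibut, Falniowski, Misiurewicz and Piliouras \cite{CFMP21} obtained period 3 for $b\ne1/2$ and large $a$ by iterating a fixed initial state below $b$. Our proof of Theorem~\ref{t:chaos} adapts their argument to $\sigma>0$. They also settled the case $\sigma=0$, $b=1/2$, using its reflection symmetry. For $\sigma=0$ and rational $b$, the paper \cite{BCFMP24b} finds a cycle attracting almost every trajectory. The absorbing interval used below appears there, as does an estimate like \eqref{e:small} at the critical points. The global part of that proof again relies on the Schwarzian derivative.

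{\bf Global stability of interval maps.} Deducing global stability from the absence of period 2 goes back to Coppel \cite{Cop}. The reciprocals in our proof of Theorem~\ref{t:global} are in the spirit of Cull's comparison with linear fractional maps \cite{Cull}.

\section{Model}\label{s:model}

\subsection{The game and the learning rule}
A population of mass $N$ is divided between two resources. When a fraction $x$ uses the first one, the costs are $(1-b)Nx$ and $bN(1-x)$, where $b\in(0,1)$. They are equal at the Nash split $x=b$. Under EWA with intensity of choice $a>0$ and memory loss $\sigma\in[0,1]$, the fraction $x$ is updated by the continuous map $f=f_{ab\sigma}\colon[0,1]\to[0,1]$,
\begin{equation}\label{e:f}
f(x)=\frac{x^{1-\sigma}}{x^{1-\sigma}+(1-x)^{1-\sigma}e^{a(x-b)}}.
\end{equation}
For $\sigma=1$ this reads $f(x)=1/(1+e^{a(x-b)})$. We will see that $f$ has exactly one fixed point $\ox$ in $(0,1)$, called the \emph{perturbed equilibrium}.

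\subsection{Attracting orbits and chaos}
We write $f^n$ for the $n$-th iterate of $f$, and $h(f)$ for its topological entropy.

\begin{definition}
A periodic orbit \emph{attracts} a trajectory if the distance from the trajectory to the orbit tends to zero. The orbit is \emph{attracting} if it attracts all trajectories that start in some neighborhood of it. The trajectory of $x$ \emph{falls into} $\ox$ if $f^n(x)=\ox$ for some $n\ge0$.
\end{definition}

\begin{definition}
The map $f$ is \emph{Li-Yorke chaotic} if there is an uncountable set in which any two distinct points $x,x'$ satisfy
\[
\liminf_{n\to\infty}|f^n(x)-f^n(x')|=0<\limsup_{n\to\infty}|f^n(x)-f^n(x')|.
\]
\end{definition}

We quote two classical facts about a continuous map of a compact interval into itself. The first is used only in Theorem~\ref{t:chaos} and the second only in Theorem~\ref{t:global}.
\begin{itemize}
\item[(A)] If the map has a point of period 3, then it is Li-Yorke chaotic \cite{LY} and its topological entropy is at least $\log\frac{1+\sqrt5}2$ \cite{BGMY}.
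\item[(B)] If the map has no point of period 2, then every trajectory converges to a fixed point \cite{Cop}.
\end{itemize}

\section{Results}\label{s:results}

\subsection{Conjugate map $F$}
Set
\[
\mu=1-\sigma,\qquad s(y)=\frac1{1+e^{ay}},\qquad F(y)=\mu y+s(y)-b.
\]
The function $s$ is a decreasing diffeomorphism of $\R$ onto $(0,1)$. If $x=s(y)$, then $\frac{1-x}x=e^{ay}$, and \eqref{e:f} gives $f(s(y))=s(F(y))$. So we may study $F$ on $\R$ in place of $f$ on $(0,1)$. We need three properties of $F$.

\begin{itemize}
\item[(F1)] The function $F(y)-y=-\sigma y+s(y)-b$ is strictly decreasing and changes sign. Hence $F$ has a unique fixed point $\oy$, with $F(y)>y$ for $y<\oy$ and $F(y)<y$ for $y>\oy$. We have $\ox=s(\oy)$.
\item[(F2)] The derivative
\[
F'(y)=\mu-as(y)(1-s(y))=\mu-\frac a{e^{ay}+2+e^{-ay}}
\]
is even and does not depend on $b$. On $[0,\infty)$ it increases strictly from $\mu-a/4$ towards $\mu$. It has at most two zeros, so by Rolle's theorem each point has at most three preimages. Hence only countably many trajectories fall into $\oy$.
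\item[(F3)] Since $s(-y)=1-s(y)$, the reflection $y\mapsto-y$ conjugates the map $F$ with parameter $b$ to the map $F$ with parameter $1-b$.
\end{itemize}

\subsection{Behavior for large intensity of choice}

\subsubsection{Nearly symmetric costs: period two}
We start with $b\in I_\sigma$. This interval is empty for $\sigma=0$.

\begin{theorem}\label{t:two}
Let $\sigma\in(0,1]$ and $b_0\in\left(\frac{1-\sigma}{2-\sigma},\frac12\right]$, so that $\eta=b_0-\mu(1-b_0)$ is positive. Suppose that
\begin{equation}\label{e:threshold}
a>8\qquad\text{and}\qquad\frac{4+\log a}a\le\eta.
\end{equation}
Then for every $b\in[b_0,1-b_0]$ the map $f$ has an attracting orbit of period $2$. Every trajectory in $(0,1)$ is attracted to this orbit or falls into $\ox$, and only countably many do the latter.
\end{theorem}

Condition \eqref{e:threshold} holds for all $a$ above a threshold that depends only on $\sigma$ and $b_0$. So the theorem contains \cite[Theorem 4.13]{BCFMP22}, including its uniformity in $b$. For instance, when $\sigma=1/2$, every $a\ge85$ works for all $b\in[0.4,0.6]$. Taking $b_0=\min\{b,1-b\}$ gives the following.

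\begin{corollary}\label{c:two}
If $b\in I_\sigma$, then the conclusion of Theorem~\ref{t:two} holds for all sufficiently large $a$.
\end{corollary}

The proof divides $[-b,1-b]$ into three pieces. The outer two are exchanged and contracted, and the middle one is expanded.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Since $a>8$, we have $F'(0)<-1$. By (F2) there is $\delta>0$ such that
\[
F'(y)<-1\ \text{ for }|y|<\delta,\qquad F'(\pm\delta)=-1,\qquad |F'(y)|<1\ \text{ for }|y|>\delta.
\]
The number $e^{a\delta}+2+e^{-a\delta}=a/(1+\mu)$ lies in $[a/2,a]$. Therefore $e^{a\delta}<a$ and $1+e^{a\delta}>a/4$, which gives
\begin{equation}\label{e:small}
\delta+s(\delta)<\frac{\log a+4}a\le\eta.
\end{equation}
In particular $\delta<b_0\le\min\{b,1-b\}$. Put
\[
L=[-b,-\delta],\qquad R=[\delta,1-b],\qquad J=[-b,1-b].
\]

\emph{Step 1: $F$ exchanges $L$ and $R$, and every trajectory enters $J$.} Since $b\ge b_0$, we have $b-\mu(1-b)\ge\eta$. So for $y\ge\delta$, by \eqref{e:small},
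\begin{equation}\label{e:key}
-b<F(y)\le\mu\big(y-(1-b)\big)+s(\delta)-\eta<\mu\big(y-(1-b)\big)-\delta.
\end{equation}
For $y\in R$ this gives $-b<F(y)<-\delta$, so $F(R)\subset\operatorname{int}L$. For $y>1-b$ it gives $-b<F(y)<y-\delta$. Thus a point to the right of $J$ moves left by more than $\delta$ at each step and cannot jump over $J$, so it enters $J$. The hypotheses are unchanged when $b$ is replaced by $1-b$. Hence, by (F3), $F(L)\subset\operatorname{int}R$, and points to the left of $J$ also enter $J$.

\emph{Step 2: trajectories that meet $L\cup R$.} By Step 1, $F^2(R)\subset\operatorname{int}R$. For $y\in R$ we have $|F'(y)|\le1$ and $|F'(F(y))|<1$. Since $R$ is compact, $F^2$ is a contraction of $R$. Its fixed point $p$ lies in $\operatorname{int}R$, and $F(p)\in L$. So $\{p,F(p)\}$ is an attracting orbit of period 2, and it attracts every trajectory that meets $L\cup R$.

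\emph{Step 3: trajectories that avoid $L\cup R$.} The map $F$ is monotone on $[-\delta,\delta]$ and sends both endpoints into $J$, so $F([-\delta,\delta])\subset J$. Thus a trajectory that avoids $L\cup R$ stays in $[-\delta,\delta]$ once it has entered $J$. In other words, it reaches the compact set
\[
\Lambda=\{y: F^n(y)\in[-\delta,\delta]\text{ for all }n\ge0\},
\]
which satisfies $F(\Lambda)\subset\Lambda$. Let $u=\min\Lambda$ and $v=\max\Lambda$. If $u<v$, then the mean value theorem gives $|F(u)-F(v)|>v-u$, which is impossible for two points of $\Lambda$. So $\Lambda$ is a single point, which must be the fixed point $\oy$. By (F2), only countably many trajectories fall into it.
\end{proof}

\subsubsection{Strongly asymmetric costs: chaos}
Next we consider $b$ on either side of $I_\sigma$. There is no such $b$ when $\sigma=1$.

\begin{theorem}\label{t:chaos}
Let $\sigma\in[0,1)$ and $b\in\left(0,\frac{1-\sigma}{2-\sigma}\right)\cup\left(\frac1{2-\sigma},1\right)$. For all sufficiently large $a$, the map $f$ has a point of period $3$. Consequently it is Li-Yorke chaotic and $h(f)\ge\log\frac{1+\sqrt5}2$.
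\end{theorem}

This contains \cite[Theorem 4.21 and Corollary 4.25]{BCFMP22}. The mechanism is that a population starting slightly below $b$ rushes to the first resource, and the memory of that rush drives it below its starting point two steps later.

\begin{proof}
By (F3) we may assume that $b<\frac{1-\sigma}{2-\sigma}$, that is, $\mu(1-b)-b>0$. Fix $x\in(0,b)$, independent of $a$, so close to $b$ that
\[
\gamma=\mu(1-b)-b-\mu^2(b-x)>0.
\]
Let $y_0=s^{-1}(x)=\frac1a\log\frac{1-x}x$ and $y_n=F^n(y_0)$. As $a\to\infty$, we have $y_0\to0$ and $y_1=\mu y_0+x-b\to x-b<0$. Hence $s(y_1)\to1$, and so
\[
y_2\to\mu(x-b)+1-b,\qquad y_3>\mu y_2-b\to\gamma>0.
\]
Therefore $F(y_0)<y_0<F^3(y_0)$ for all sufficiently large $a$.

Fix such an $a$. By (F1), $y_0>\oy$. Since $\mu>0$, we have $F(y)\to\infty$ as $y\to\infty$. So for large $y$ the points $y$, $F(y)$, $F^2(y)$ all exceed $\oy$, and (F1) gives $F^3(y)<y$. By the intermediate value theorem, $F^3(z)=z$ for some $z>y_0$. As $z\ne\oy$, the point $s(z)$ has period 3 under $f$. Now apply (A).
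\end{proof}

\begin{remark}\label{r:general}
The logistic form of $s$ matters little. Let $g\colon\R\to(0,1)$ be a decreasing $C^1$ diffeomorphism such that $g(-t)=1-g(t)$ and $|g'|$ is strictly decreasing on $[0,\infty)$. Take $s(y)=g(ay)$, and let $f$ be the continuous extension of $s\circ F\circ s^{-1}$ to $[0,1]$. Properties (F1)--(F3) persist, now with $F'(y)=\mu-a|g'(ay)|$, and $\delta$ exists for large $a$. The number $t=a\delta$ satisfies $|g'(t)|=(1+\mu)/a$, so $t\to\infty$ as $a\to\infty$. Hence
\[
\delta+s(\delta)\le t|g'(t)|+g(t)\le2g(t/2)+g(t)\to0,
\]
which replaces \eqref{e:small}. With $y_0=g^{-1}(x)/a$, the rest of both proofs is unchanged. So the conclusions of Theorems~\ref{t:two} and~\ref{t:chaos} hold for large $a$ for every such $g$, whatever the sign of the Schwarzian derivative.
\end{remark}

\subsection{Stability of the interior equilibrium}
Finally, we return to the logistic $s$ and allow any $a>0$. The next result contains \cite[Theorem 4.7]{BCFMP22}.

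\begin{theorem}\label{t:global}
Let $\sigma\in[0,1]$. If $\ox$ is attracting, then it attracts every trajectory in $(0,1)$, and every trajectory in $[0,1]$ when $\sigma=1$. This happens exactly when $a\ox(1-\ox)\le2-\sigma$.
\end{theorem}

\begin{proof}
If $a\ox(1-\ox)>1+\mu$, then $F'(\oy)<-1$, so a trajectory can converge to $\oy$ only by falling into it. By (F2), $\oy$ is then not attracting. It remains to prove global convergence when $a\ox(1-\ox)\le1+\mu$.

Suppose that $F$ has an orbit of period 2. By (F1) it has the form $\{\oy-u,\oy+v\}$ with $u,v>0$. Subtracting $F(\oy)=\oy$ from the two equations of the orbit, we get
\[
\ox-s(\oy+v)=u+\mu v,\qquad \ox-s(\oy-u)=-(v+\mu u).
\]
Since $s(\oy+t)=\ox/(\ox+(1-\ox)e^{at})$, for $t\ne0$ we have
\[
\frac{\ox(1-\ox)}{\ox-s(\oy+t)}=\frac12\coth\frac{at}2+\frac12-\ox.
\]
Subtract this identity at $t=-u$ from the same identity at $t=v$. As $\coth w>1/w$ for $w>0$, we obtain
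\[
\ox(1-\ox)\,\frac{(1+\mu)(u+v)}{(u+\mu v)(v+\mu u)}=\frac12\coth\frac{au}2+\frac12\coth\frac{av}2>\frac{u+v}{auv}.
\]
But $(u+\mu v)(v+\mu u)=(1+\mu)^2uv+\mu(u-v)^2\ge(1+\mu)^2uv$. Hence $a\ox(1-\ox)>1+\mu$, a contradiction.

The endpoints $0$ and $1$ are fixed when $\sigma<1$, and are mapped into the invariant set $(0,1)$ when $\sigma=1$. So $f$ has no point of period 2, and by (B) every trajectory converges to a fixed point. By (F1), $f(x)>x$ on $(0,\ox)$ and $f(x)<x$ on $(\ox,1)$. Thus a trajectory that meets $(0,1)$ cannot converge to $0$ or $1$, and its limit is $\ox$.
\end{proof}

\section{Conclusions}

For large intensity of choice and $b\le1/2$, the dichotomy is decided by the sign of $b-\mu(1-b)$. When this number is positive, the narrow region where $F$ expands is surrounded by two intervals that are exchanged and contracted, and a trajectory that leaves the region never returns. When it is negative, a trajectory can cross back over the region from the other side, and period 3 appears.

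Both arguments use only the shape of the first derivative, so they also apply to other choice rules, such as probit (Remark~\ref{r:general}). Like the original theorems, they say nothing about the two endpoints of $I_\sigma$.

\end{document}
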